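\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfM}{{\mathbf M}}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[A short proof of Euler Maclaurin with remainder]
{A short proof of the Euler Maclaurin formula with remainder
for a simple integral polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Euler Maclaurin formula of
Karshon, Sternberg, and Weitsman, including their explicit remainder.
Its combinatorial part is the expansion of a product over the facets,
and its analytic part is a telescoping sum.
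\end{abstract}
\maketitle

% -------------------------------------------------------------------------
\section{Introduction}
% -------------------------------------------------------------------------

Let $a<b$ be integers and let $f$ be a function on the line with $k\geq 1$
continuous derivatives. Euler Maclaurin summation recovers the trapezoidal
sum of $f$ from integrals of $f$ with moving endpoints:
\begin{multline}\label{classical}
 \tfrac12 f(a)+f(a+1)+\dots+f(b-1)+\tfrac12 f(b) \\
 = \bfM^{k,1}(\del_{h_1})\,\bfM^{k,1}(\del_{h_2})
   \int_{a-h_1}^{b+h_2} f(t)\,dt\,\Big|_{h=0}
 + (-1)^{k-1}\int_a^b \frac{B_k(\{t\})}{k!}\,f^{(k)}(t)\,dt .
\end{multline}
Here $\bfM^{k,1}(S)$ is the Taylor polynomial of order $k$ of
$(S/2)/\tanh(S/2)$, $B_k$ is the Bernoulli polynomial, and $\{t\}$ is the
fractional part of $t$.

In $\R^n$ the interval is replaced by a convex polytope $\Delta$ that is
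\emph{integral} (its vertices are lattice points) and \emph{simple} (every
vertex lies on exactly $n$ facets), and the endpoints by its facets.
For polynomials and exponentials there are exact analogues of
\eqref{classical}. They are due to Khovanskii and Pukhlikov \cite{KP} when
the primitive edge vectors at each vertex form a lattice basis, and to
Cappell and Shaneson \cite{CS}, Guillemin \cite{Gu}, and Brion and Vergne
\cite{BV} in general. Karshon, Sternberg, and Weitsman
\cite[Theorem 2]{KSW2}, continuing \cite{KSW1}, obtained a formula for all
$f\in C_c^{nk}(\R^n)$. Their remainder is an explicit signed sum of integrals
over orthants, in which only derivatives of $f$ of orders between $k$ and $nk$
occur.

Agapito and Weitsman \cite{AW} adapted the argument of \cite{KSW2} to other
boundary weights. Formulas with different remainders were found by Agapito
and Godinho \cite{AG} and, through Fourier analysis, by Brandolini, Colzani,
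Gariboldi, Gigante, and Monguzzi \cite{BCG}. Guillemin and Sternberg \cite{GS}
used a partition of unity to give a short proof of the related asymptotic
expansion of Riemann sums; see also \cite{T}. That method does not give the
remainder of \cite{KSW2} (see Remark \ref{triangle}).

Our aim is a simpler proof of the full theorem of \cite{KSW2}, which is
Theorem \ref{main} below. We keep the plan of that paper, which the form of
the remainder suggests: write $\Delta$ as a signed sum of orthants, and treat
an orthant by averaging over a finite group and integrating by parts. We
simplify its execution in three ways.

The first concerns the polar decomposition into orthants, which goes back to
Varchenko \cite{V} and Lawrence \cite{L}. In \cite{KSW2} it is proved by
following a polarizing vector across the walls of a hyperplane arrangement.
The other standard proof \cite{L,Ha} starts from the Brianchon--Gram relation,
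whose usual proof computes Euler characteristics. We use neither. We write the
characteristic function of $\Delta$ as a product $\prod(1+Y_j)$ over the
facets and multiply out. The orthants account for exactly those terms that
are indexed by faces, and near $\Delta$ the other terms are zero. One short
argument (Proposition \ref{polar}) then gives both the weighted decomposition
that is needed for the sum and the decomposition with moving facets that is
needed for the integral.

Second, reversing an edge of an orthant amounts to replacing the Heaviside
function $H$ by $H-1$. A single telescoping sum (Proposition \ref{halfline})
gives the one dimensional formula for $H$ and for $H-1$, with the same
integrand, and for every root of unity including $1$. So we need no Fourier
series and no exact formula for exponentials, and no reversed normals, shifts,
or roots of unity are carried through the computation. Third, we place all the
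finite groups in one torus. Their compatibility is then automatic, and the
differential operator of the polytope can be applied as it stands to each
orthant.

Several of these devices have earlier sources. The functions $Q_{r,\lambda}$
below, and the idea of adapting the polarizing vector to a point outside
$\Delta$, are taken from \cite{KSW2}. Sorting faces by an extreme vertex is the
classical argument behind the $h$-vector. Haase \cite{Ha} applies it to the
Brianchon--Gram relation, and Berline and Vergne \cite{BeV} turn this into an
identity of polynomials in the characteristic functions of the half-spaces.
These are the closest precedents for Section \ref{sec:polar}; both take the
Brianchon--Gram relation as known. Inclusion and exclusion restricted to the
faces of a polyhedron appears in Naiman and Wynn \cite{NW}, and is the
``outward'' form of that relation \cite[Theorem 2.12]{AK}. The description of
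the finite groups inside a torus is familiar from toric orbifolds; compare
\cite{Gu,BV}. We do not assume any result of these papers.

% -------------------------------------------------------------------------
\section{Twisted sums on a half-line}
% -------------------------------------------------------------------------
\label{sec:line}

At a jump, every function in this section is assigned the mean of its two
one-sided limits. In particular, the Heaviside function $H(t)$ equals $1$,
$\frac12$, or $0$ according as $t>0$, $t=0$, or $t<0$.

Let $\lambda$ be a root of unity of order $p\geq1$. Put
$\varepsilon_\lambda=1$ if $\lambda=1$ and $\varepsilon_\lambda=0$ otherwise.
The distribution
$$ Q_{0,\lambda}(t)=\varepsilon_\lambda-\sum_{m\in\Z}\lambda^m\,\delta(t-m) $$
is $p$-periodic with mean zero. For $r\geq1$, let $Q_{r,\lambda}$ be the unique
$p$-periodic primitive of $Q_{r-1,\lambda}$ with mean zero. It is a bounded,
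piecewise polynomial function, continuous if $r\geq2$. Define
\begin{equation}\label{def M}
 \bfM^{k,\lambda}(S)=\varepsilon_\lambda+\sum_{r=1}^k Q_{r,\lambda}(0)\,S^r .
\end{equation}
These are the functions and polynomials of \cite{KSW2}. Indeed,
$Q_{r,1}(t)=B_r(\{t\})/r!$ off the integers, so $\bfM^{k,1}$ is the polynomial
in \eqref{classical}. For $\lambda\neq1$ we have
$Q_{1,\lambda}=\lambda^{m+1}/(1-\lambda)$ on $(m,m+1)$, so the linear
coefficient in \eqref{def M} is $\frac12+\frac{\lambda}{1-\lambda}$, as it is
there.

\begin{Proposition}\label{halfline}
Let $\theta$ be $H$ or $H-1$, let $k\geq1$, and write $\del=d/dt$.
For $g\in C_c^k(\R)$,
$$ \sum_{m\in\Z}\theta(m)\,\lambda^m g(m)
 =\int_\R\theta(t)
  \Bigl[\bfM^{k,\lambda}(-\del)-Q_{k,\lambda}(t)\,(-\del)^k\Bigr]g(t)\,dt .$$
\end{Proposition}

\begin{proof}
Write $Q_r=Q_{r,\lambda}$. By our convention, the jump of $\theta Q_r$ at any
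point is $\theta$ times the jump of $Q_r$ plus $Q_r$ times the jump of
$\theta$. Since $\theta'=\delta$, it follows that, as distributions,
$$ (\theta Q_r)'=\theta Q_{r-1}+Q_r(0)\,\theta' \qquad (r\geq1), $$
where $\theta Q_0$ stands for
$\varepsilon_\lambda\theta-\sum_m\theta(m)\lambda^m\delta(t-m)$.
Pairing with the $C^1$ function $(-\del)^{r-1}g$, for $1\leq r\leq k$, gives
$$ \langle\theta Q_r,(-\del)^r g\rangle
  -\langle\theta Q_{r-1},(-\del)^{r-1}g\rangle
  =Q_r(0)\,\langle\theta,(-\del)^r g\rangle .$$
The sum of these $k$ equations is the assertion.
\end{proof}

% -------------------------------------------------------------------------
\section{The polar decomposition by inclusion and exclusion}
% -------------------------------------------------------------------------
\label{sec:polar}

Let $\Delta\subset\R^n$ be a simple polytope of dimension $n$, defined by
inequalities $\ell_j(x)=\langle u_j,x\rangle+\mu_j\geq0$, one for each of its
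$d$ facets. For $h\in\R^d$ put
$$ \Delta(h)=\{x\mid \ell_j(x)+h_j\geq0\ \text{ for } j=1,\dots,d\}. $$
Faces are nonempty, and $\Delta$ itself is a face. For a face $F$, let $I_F$
be the set of $j$ such that $\ell_j$ vanishes on $F$. At a vertex $v$ the
$u_j$, $j\in I_v$, form a basis of ${\R^n}^*$. If $\alpha_{j,v}$ is the dual
basis, then
\begin{equation}\label{coordinates}
 x=v+\sum_{j\in I_v}\ell_j(x)\,\alpha_{j,v}\qquad\text{for all } x\in\R^n .
\end{equation}
In these coordinates $\Delta$ agrees near $v$ with the standard orthant.
Thus $F\mapsto I_F$ is a bijection from the faces through $v$ to the subsets
of $I_v$, and the edges of $F$ at $v$ have the directions $\alpha_{j,v}$,
$j\in I_v\ssm I_F$. In particular, any set of facets with a common point,
having a common vertex, is $I_F$ for exactly one face $F$.

A \emph{polarizing vector} is a $\xi\in{\R^n}^*$ that vanishes on none of the
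$\alpha_{j,v}$. Given $\xi$, let
$J_v=\{j\in I_v\mid\langle\xi,\alpha_{j,v}\rangle>0\}$ and $\#v=|J_v|$.
The \emph{polarized tangent cone} at $v$ is the orthant
$$ \bfC_v^\sharp=v-\sum_{j\in J_v}\R_{\geq0}\,\alpha_{j,v}
                 +\sum_{j\in I_v\ssm J_v}\R_{\geq0}\,\alpha_{j,v}. $$
Put $\theta_{j,v}=H-1$ for $j\in J_v$ and $\theta_{j,v}=H$ for
$j\in I_v\ssm J_v$, and define
$$ \chi(x,h)=\prod_{j=1}^d H(\ell_j(x)+h_j),\qquad
   \chi_v(x,h)=\prod_{j\in I_v}\theta_{j,v}(\ell_j(x)+h_j). $$
Off finitely many hyperplanes, $\chi(\cdot,h)$ is the characteristic function
of $\Delta(h)$, and $\chi_v(\cdot,0)$ is $(-1)^{\#v}$ times that of
$\bfC_v^\sharp$. The weighted sum that we shall compute is
$$ \sideset{}{'}\sum_{\Delta\cap\Z^n}f=\sum_{x\in\Z^n}\chi(x,0)\,f(x). $$
It gives the weight $2^{-c}$ to a point in the relative interior of a face of
codimension $c$.

\begin{Proposition}\label{polar}
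Let $K\subset\R^n$ be compact. For all $h$ in some neighborhood of $0$ and
all $x\in K$,
$$ \chi(x,h)=\sum_v\chi_v(x,h). $$
\end{Proposition}

\begin{proof}
Put $Y_j=H(\ell_j(x)+h_j)-1$ and $Y_I=\prod_{j\in I}Y_j$. Writing each factor
$H$ as $1+Y_j$ and multiplying out, we get
$$ \chi=\sum_{I\subseteq\{1,\dots,d\}}Y_I ,\qquad
   \chi_v=\sum_{J_v\subseteq I\subseteq I_v}Y_I . $$
The sets $I$ in the second sum are the $I_F$ for those faces $F\ni v$ such
that $\xi$ decreases along every edge of $F$ that leaves $v$. Each face $F$ has
exactly one such vertex: a vertex that maximizes $\xi$ on $F$ has this property,
and by \eqref{coordinates} a vertex with this property is the only maximum of
$\xi$ on $F$. Hence, for all $x$ and $h$,
\begin{equation}\label{faces}
 \sum_v\chi_v=\sum_F Y_{I_F}.
\end{equation}
In particular, $\sum_v\chi_v$ does not depend on $\xi$.

By compactness it suffices to fix $x_0\in\R^n$ and treat all $(x,h)$ near
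$(x_0,0)$. So we may assume that $\ell_j(x)+h_j$ has the sign of $\ell_j(x_0)$
whenever $\ell_j(x_0)\neq0$.

If $x_0\in\Delta$, then $Y_j=0$ unless the $j$th facet contains $x_0$.
Thus $Y_I\neq0$ only for sets of the form $I=I_F$, and $\chi$ equals
\eqref{faces}.

If $x_0\notin\Delta$, then $\ell_i(x_0)<0$ for some $i$, and $\chi=0$. We are
free to take $\xi$ so close to $-u_i$ that $\langle\xi,x_0-v\rangle>0$ for all
vertices $v$. By \eqref{coordinates}, each $I_v$ then contains a $j$ with
$\ell_j(x_0)\langle\xi,\alpha_{j,v}\rangle>0$. The $j$th factor of $\chi_v$ is
either $H-1$ at a positive number or $H$ at a negative number. So every
$\chi_v$ is zero.
\end{proof}

% -------------------------------------------------------------------------
\section{The finite groups as subgroups of one torus}
% -------------------------------------------------------------------------
\label{sec:groups}

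From now on $\Delta$ is also integral, and the $u_j$ are primitive elements of
${\Z^n}^*$. As in \cite{KSW2}, a face $F$ determines the finite group
$$ \Gamma_F=\Bigl({\Z^n}^*\cap\sum_{j\in I_F}\R u_j\Bigr)
            \Big/\sum_{j\in I_F}\Z u_j . $$
If $\gamma\in\Gamma_F$ is represented by $\sum_j b_ju_j$, with $b_j=0$ for
$j\notin I_F$, we set $\lambda_{\gamma,j}=e^{2\pi i b_j}$ and
\begin{equation}\label{def MgF}
 \bfM^k_{\gamma,F}=\prod_{j=1}^d\bfM^{k,\lambda_{\gamma,j}}(\del_{h_j}).
\end{equation}

Consider the subgroup
$$ G=\Bigl\{(e^{2\pi ib_1},\dots,e^{2\pi ib_d})\Bigm|
      b\in\R^d,\ \sum_j b_ju_j\in{\Z^n}^*\Bigr\} $$
of the torus $(S^1)^d$. The homomorphism $\gamma\mapsto(\lambda_{\gamma,j})_j$
from $\Gamma_F$ to $G$ is well defined and injective, because the $u_j$,
$j\in I_F$, are linearly independent. We identify $\Gamma_F$ with its image.
In the definition of $G$ any $b_j$ that is an integer can be replaced by $0$,
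so
\begin{equation}\label{in torus}
 \Gamma_F=\{\lambda\in G\mid\lambda_j=1\text{ for all } j\notin I_F\}.
\end{equation}
The subsets of $I_F$ are the $I_E$ with $E\supseteq F$. Therefore the set
$$ \Gamma_F^\flat=\Gamma_F\ssm\bigcup_{E\supsetneq F}\Gamma_E $$
consists of the $\lambda\in G$ with $\{j\mid\lambda_j\neq1\}=I_F$, and these
sets partition $\Lambda=\bigcup_v\Gamma_v$. The operator in the Euler Maclaurin
formula is
\begin{equation}\label{operator}
 \bfM^k_\Delta:=\sum_F\sum_{\gamma\in\Gamma_F^\flat}\bfM^k_{\gamma,F}
 =\sum_{\lambda\in\Lambda}\ \prod_{j=1}^d\bfM^{k,\lambda_j}(\del_{h_j}).
\end{equation}

\begin{Lemma}\label{vertex}
Let $v$ be a vertex of $\Delta$.
\begin{enumerate}
\item[(a)] On functions that depend only on the $h_j$ with $j\in I_v$, the
operator $\bfM^k_\Delta$ acts as
$\sum_{\lambda\in\Gamma_v}\prod_{j\in I_v}\bfM^{k,\lambda_j}(\del_{h_j})$.
\item[(b)] Let $x=v+\sum_{j\in I_v}m_j\alpha_{j,v}$ with all $m_j\in\Z$. The
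average of $\prod_{j\in I_v}\lambda_j^{m_j}$ over $\lambda\in\Gamma_v$ is $1$
if $x\in\Z^n$ and $0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $j\notin I_v$, the $j$th factor in \eqref{operator} acts by its
constant term $\varepsilon_{\lambda_j}$. By \eqref{in torus}, the product of
these constants is $1$ if $\lambda\in\Gamma_v$ and $0$ otherwise.

(b) If $\lambda$ is represented by $\gamma\in{\Z^n}^*$, the product equals
$e^{2\pi i\langle\gamma,x-v\rangle}$. This character of $\Gamma_v$ is trivial
exactly when $x-v\in\Z^n$, that is, when $x\in\Z^n$. A nontrivial character has
average zero.
\end{proof}

% -------------------------------------------------------------------------
\section{The formula with remainder for a simple integral polytope}
% -------------------------------------------------------------------------
\label{sec:main}

Fix $k\geq1$, a function $f\in C_c^{nk}(\R^n)$, and a polarizing vector. At a
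vertex $v$ we use the coordinates $t_j=\ell_j(x)=\langle u_j,x-v\rangle$,
$j\in I_v$. They are integers at the points of $\Z^n$, the derivative
$\del/\del t_j$ is the derivative $D_{j,v}$ along $\alpha_{j,v}$, and
$dt=|\det(u_j)_{j\in I_v}|\,dx=|\Gamma_v|\,dx$. Write $f(x)=g(t)$. By
Lemma \ref{vertex}(b), followed by Proposition \ref{halfline} in each of the
$n$ variables,
\begin{multline}\label{sum side}
 \sum_{x\in\Z^n}\chi_v(x,0)f(x)
 =\frac1{|\Gamma_v|}\sum_{\lambda\in\Gamma_v}\ \sum_{m\in\Z^{I_v}}
   g(m)\prod_{j\in I_v}\theta_{j,v}(m_j)\,\lambda_j^{m_j}\\
 =\int_{\R^n}\chi_v(x,0)\sum_{\lambda\in\Gamma_v}\ \prod_{j\in I_v}
   \Bigl[\bfM^{k,\lambda_j}(-D_{j,v})
        -Q_{k,\lambda_j}(\ell_j(x))\,(-D_{j,v})^k\Bigr]f(x)\,dx .
\end{multline}
Each bracket involves a different variable $t_j$, so no function $Q$ is
differentiated, and $f$ is differentiated at most $nk$ times.

Moving the facets of an orthant only translates it, so
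$$ \int_{\R^n}\chi_v(x,h)f(x)\,dx
  =\int_{\R^n}\chi_v(x,0)\,
    f\Bigl(x-\sum_{j\in I_v}h_j\alpha_{j,v}\Bigr)dx . $$
This is a $C^{nk}$ function of the $n$ variables $h_j$, $j\in I_v$, alone. It
may therefore be differentiated $k$ times in each of $h_1,\dots,h_d$.
Differentiating under the integral sign and using Lemma \ref{vertex}(a), we get
\begin{multline}\label{integral side}
 \bfM^k_\Delta\int_{\R^n}\chi_v(x,h)f(x)\,dx\,\Big|_{h=0}\\
 =\int_{\R^n}\chi_v(x,0)\sum_{\lambda\in\Gamma_v}\ \prod_{j\in I_v}
   \bfM^{k,\lambda_j}(-D_{j,v})\,f(x)\,dx .
\end{multline}
This is the part of \eqref{sum side} in which the first term is chosen from
every bracket.

Now subtract \eqref{integral side} from \eqref{sum side} and sum over $v$.
By Proposition \ref{polar}, with $K$ the support of $f$, the left hand sides
give
\begin{equation}\label{difference}
 \sideset{}{'}\sum_{\Delta\cap\Z^n}f
 -\bfM^k_\Delta\int_{\Delta(h)}f(x)\,dx\,\Big|_{h=0}.
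\end{equation}
The right hand sides give the remaining terms of the products, namely
\begin{multline}\label{remainder}
 R^\Delta_k(f):=\sum_v(-1)^{\#v}\sum_{\lambda\in\Gamma_v}\
   \sum_{I\subsetneq I_v}(-1)^{(k-1)(n-|I|)}\\
 \times\int_{\bfC_v^\sharp}\
   \prod_{j\in I_v\ssm I}Q_{k,\lambda_j}(\ell_j(x))\
   \prod_{j\in I}\bfM^{k,\lambda_j}(-D_{j,v})
   \prod_{j\in I_v\ssm I}D_{j,v}^{\,k}\,f(x)\,dx .
\end{multline}

Since $I\neq I_v$, every derivative of $f$ in \eqref{remainder} has order at
least $k$ and at most $nk$. Its coefficient is bounded and is periodic under
$|\Gamma_v|\,\Z^n$. In particular $R_k^\Delta$ is a distribution. It is
independent of the polarizing vector because \eqref{difference} is. If the
support of $f$ misses $\Delta$, then $\min_j\ell_j$ is bounded above by a
negative constant on this support. The support then misses $\Delta(h)$ for all
small $h$, and \eqref{difference} vanishes.

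It remains to compare notation. In \cite{KSW2} the remainder is
\eqref{remainder} with $D_{j,v}$, $\ell_j$, $\lambda_j$ replaced by $-D_{j,v}$,
$-\ell_j$, $\lambda_j^{-1}$ for $j\in J_v$. This does not change the integrands.
Indeed, $Q_{r,1/\lambda}(-t)=(-1)^rQ_{r,\lambda}(t)$ holds for $r=0$ by
inspection, and then for all $r$ by the uniqueness of the primitives; setting
$t=0$ for $r\geq1$ gives $\bfM^{k,1/\lambda}(-S)=\bfM^{k,\lambda}(S)$.

This completes the proof of the theorem of Karshon, Sternberg, and Weitsman.

\begin{Theorem}[{\cite[Theorem 2]{KSW2}}]\label{main}
Let $\Delta\subset\R^n$ be a simple integral polytope, equipped with a
polarizing vector. For every $k\geq1$ and every $f\in C_c^{nk}(\R^n)$,
\begin{equation}\label{EM}
 \sideset{}{'}\sum_{\Delta\cap\Z^n}f
 =\sum_F\sum_{\gamma\in\Gamma_F^\flat}\bfM^k_{\gamma,F}
   \int_{\Delta(h)}f(x)\,dx\,\Big|_{h=0}+R^\Delta_k(f).
\end{equation}
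The operators $\bfM^k_{\gamma,F}$, given by \eqref{def MgF}, have order at most
$k$ in each $h_j$. The remainder, given by \eqref{remainder}, is a sum of
integrals over orthants, each integrand being a bounded periodic function
multiplied by a partial derivative of $f$ of order between $k$ and $nk$.
It is the same for all polarizing vectors, and it is a distribution with
support in $\Delta$.
\end{Theorem}

\begin{Remark}
The proof of Proposition \ref{polar} never uses the value $H(0)$. So in the
$j$th factor of $\chi$ and of each $\chi_v$ we may change $H(0)$ to any complex
number $q_j$. Since $g(0)=-\int\theta g'$, Proposition \ref{halfline} persists
if we add $(q_j-\frac12)S$ to $\bfM^{k,\lambda}(S)$, and the derivation of
\eqref{EM} is unchanged. With all the $q_j$ equal, this is the weighted formula
of \cite{AW}; with all $q_j=1$, it computes the ordinary sum.
\end{Remark}

\begin{Remark}\label{triangle}
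The orthants in the remainder cannot be replaced by $\Delta$. Take the triangle
with vertices $(0,0)$, $(1,0)$, $(0,1)$, let $k=1$, and let $f=1$ near $\Delta$.
The weighted sum is $\frac34$ and the main term is the area $\frac12$. So
$R^\Delta_1(f)=\frac14$, although all derivatives of $f$ of positive order
vanish near $\Delta$. A partition of unity does give a remainder integrated
over $\Delta$, but the derivatives that fall on the partition destroy the lower
bound $k$ on the order.
\end{Remark}

% -------------------------------------------------------------------------
\section{Consequences for symbols and for polynomials}
% -------------------------------------------------------------------------

The remaining results of \cite{KSW2} follow from Theorem \ref{main} by their
cutoff argument, which we include for completeness. From \eqref{remainder},
$$ |R^\Delta_k(f)|\leq C(k,\Delta)
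   \max_{k\leq|a|\leq nk}\|\del^af\|_{L^1(\R^n)} ,$$
and \eqref{remainder} makes sense for any smooth $f$ for which the right hand
side is finite. A smooth function $f$ is a \emph{symbol of order $N$} if
$|\del^af(x)|\leq C_a(1+|x|)^{N-|a|}$ for every multi-index $a$.

\begin{Theorem}[{\cite[Theorem 3]{KSW2}}]
Formula \eqref{EM} holds for a symbol $f$ of order $N$ and every positive
integer $k\geq N+n+1$. If $f$ is a polynomial of degree $N$, the remainder is
then zero.
\end{Theorem}

\begin{proof}
Choose $\varphi\in C_c^\infty(\R^n)$ equal to $1$ on a ball about the origin
that contains $\Delta(h)$ for all small $h$. For $\rho\geq1$, apply
Theorem \ref{main} to $f_\rho(x)=\varphi(x/\rho)f(x)$. The weighted sum and the
main term are those of $f$. On the support of $\varphi(x/\rho)$ we have
$\rho^{-1}\leq C(1+|x|)^{-1}$, so the Leibniz rule gives
$|\del^af_\rho(x)|\leq C_a'(1+|x|)^{N-|a|}$ uniformly in $\rho$. This bound is
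integrable when $|a|\geq k$. By dominated convergence,
$R_k^\Delta(f_\rho)\to R_k^\Delta(f)$ as $\rho\to\infty$. For a polynomial of
degree $N<k$, every integrand in \eqref{remainder} vanishes.
\end{proof}

\begin{thebibliography}{KSW2}

\bibitem[AG]{AG}
J.~Agapito and L.~Godinho, \emph{New polytope decompositions and
Euler-Maclaurin formulas for simple integral polytopes},
Adv.\ Math.\ \textbf{214} (2007), 379--416.

\bibitem[AW]{AW}
J.~Agapito and J.~Weitsman, \emph{The weighted Euler-Maclaurin formula for a
simple integral polytope}, Asian J.\ Math.\ \textbf{9} (2005), 199--211.

\bibitem[AK]{AK}
M.~Asgari and K.~Kaveh, \emph{On combinatorics of the Arthur trace formula,
convex polytopes, and toric varieties}, arXiv:2103.16837.

\bibitem[BeV]{BeV}
N.~Berline and M.~Vergne, \emph{Analytic continuation of a parametric polytope
and wall-crossing}, arXiv:1104.1885.

\bibitem[BCG]{BCG}
L.~Brandolini, L.~Colzani, B.~Gariboldi, G.~Gigante, and A.~Monguzzi,
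\emph{Euler-MacLaurin summation formula on polytopes and expansions in
multivariate Bernoulli polynomials}, arXiv:2203.06236.

\bibitem[BV]{BV}
M.~Brion and M.~Vergne, \emph{Lattice points in simple polytopes},
J.\ Amer.\ Math.\ Soc.\ \textbf{10} (1997), 371--392.

\bibitem[CS]{CS}
S.~E.~Cappell and J.~L.~Shaneson, \emph{Euler-Maclaurin expansions for lattices
above dimension one}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{321}
(1995), 885--890.

\bibitem[Gu]{Gu}
V.~Guillemin, \emph{Riemann-Roch for toric orbifolds},
J.\ Diff.\ Geom.\ \textbf{45} (1997), 53--73.

\bibitem[GS]{GS}
V.~Guillemin and S.~Sternberg, \emph{Riemann sums over polytopes},
arXiv:math/0608171.

\bibitem[Ha]{Ha}
C.~Haase, \emph{Polar decomposition and Brion's theorem}, Contemp.\ Math.\
\textbf{374}, Amer.\ Math.\ Soc., 2005, 91--99.

\bibitem[KSW1]{KSW1}
Y.~Karshon, S.~Sternberg, and J.~Weitsman, \emph{The Euler-Maclaurin formula
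for simple integral polytopes}, Proc.\ Nat.\ Acad.\ Sci.\ \textbf{100} (2003),
426--433.

\bibitem[KSW2]{KSW2}
Y.~Karshon, S.~Sternberg, and J.~Weitsman, \emph{Euler-Maclaurin with remainder
for a simple integral polytope}, Duke Math.\ J.\ \textbf{130} (2005), 401--434.
Theorem numbers refer to arXiv:math/0307125.

\bibitem[KP]{KP}
A.~G.~Khovanskii and A.~V.~Pukhlikov, \emph{The Riemann-Roch theorem for
integrals and sums of quasipolynomials on virtual polytopes},
St.\ Petersburg Math.\ J.\ \textbf{4} (1993), 789--812.

\bibitem[L]{L}
J.~Lawrence, \emph{Polytope volume computation},
Math.\ Comp.\ \textbf{57} (1991), 259--271.

\bibitem[NW]{NW}
D.~Q.~Naiman and H.~P.~Wynn, \emph{Abstract tubes, improved inclusion-exclusion
identities and inequalities and importance sampling},
Ann.\ Statist.\ \textbf{25} (1997), 1954--1983.

\bibitem[T]{T}
T.~Tate, \emph{Asymptotic Euler-Maclaurin formula over lattice polytopes},
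arXiv:0908.3073.

\bibitem[V]{V}
A.~N.~Varchenko, \emph{Combinatorics and topology of the arrangement of affine
hyperplanes in the real space}, Functional Anal.\ Appl.\ \textbf{21} (1987),
9--19.

\end{thebibliography}
\end{document}
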